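\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\sA}{\mathsf A}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\tr}{tr}
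\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dimension Reduction without Scale Separation:\\ Root-$T$ Estimation of the Slow Dynamics of an Unknown Partially Observed Diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an elliptic diffusion on a compact manifold that is seen only through a sensor in white noise. The manifold, its dimension, the coefficients and the sensor are all unknown. We prove that the $r$ slowest eigenvalues of the generator, and the whole Zakai equation compressed to the corresponding modes, can be estimated from one path of length $T$ at the parametric rate $T^{-1/2}$, with a Gaussian limit. This holds in every dimension for an open and dense set of sensors, scalar ones included. The estimator is explicit and uses only $r$ and the data. For slow-fast systems with an autonomous slow component, it yields asymptotically normal estimators of the slow parameters at a fixed value of the scale parameter, with no model for the fast variables.
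\end{abstract}

\noindent{\bf Keywords.} filtering, dimension reduction, multiscale diffusions, semiparametric estimation, spectral methods, observability.\\
{\bf Subject classifications.} 62M05 62G20 93E11 93B07 60G35

\section{Introduction}

This paper is about estimating the slow part of a hidden diffusion when nothing is known about the rest of it. The motivating model is
\begin{equation}\label{Eq:Model}
\begin{aligned}
dY_t&=h(X_t,U_t)\,dt+dW_t &&\text{(observed)}\\
dU_t&=g(X_t,U_t)\,dt+\tau(X_t,U_t)\,dV_t &&\text{(hidden)}\\
dX_t&=\frac1\delta\, b(X_t,U_t)\,dt+\frac1{\sqrt\delta}\,\sigma(X_t,U_t)\,dB_t\qquad &&\text{(hidden)}.
\end{aligned}
\end{equation}
Here $W,V,B$ are independent Wiener processes, $Y$ takes values in $\R^n$, and the coefficients are periodic, so that $(X,U)$ lives on a torus $\TT^m\times\TT^k$. The variable $U$ may stand for a climate mode \cite{Majda} or the conformation of a molecule \cite{WPN}. In such problems one wants the time scales of $U$ and the way $U$ shows up in the data. The fast variables are numerous and poorly understood.

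It is shown in \cite{PS17}, building on \cite{INPY} and \cite{PS14}, that one may average $X$ out and maximize the likelihood of the averaged model. That result needs a parametric model for the coefficients, and it takes the limit $\delta\downarrow0$ before $T\to\infty$. For a given physical system, however, $\delta$ is a fixed number. The averaged model is then misspecified, and in general more data do not remove the error. We ask whether the slow dynamics can be learned at the usual rate $T^{-1/2}$, at the actual value of $\delta$, without modeling the fast variables.

There are reasons to expect a negative answer. Removing Gaussian noise from an unknown distribution typically costs a logarithmic rate \cite{Fan}. Moreover, once the hidden dimension is two or more, the fast modes can imitate any change that a slow eigenvalue makes to the covariance of the data; see Section \ref{S:Muntz}.

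The answer is nevertheless positive, and we reach it in two stages. First, we prove an observability inequality (Theorem \ref{T:Obs}). It implies that every eigenfunction of the hidden generator is exactly the conditional mean of a nonlinear functional of one unit of observation. These functionals all lie in one Hilbert space, which does not depend on the model. Second, and this is the main result, we use that space to construct an estimator of the $r$-dimensional reduced Zakai equation, and we prove that it is $\sqrt T$-consistent and asymptotically normal (Theorems \ref{T:Rate} and \ref{T:CLT}). There is no small parameter and no parametric assumption, and one generic scalar sensor suffices in any dimension.

The estimator descends from the realization algorithm of \cite{HoKalman} and its versions for hidden Markov models \cite{Jaeger}, \cite{HKZ}. The closest of these are the kernel method of \cite{Song} and the estimators of relaxation times in \cite{WPN} and \cite{Nuske}. Their guarantees assume a transition operator of finite rank, which an elliptic diffusion never has. For nonparametric hidden Markov models with finitely many states, rates are given in \cite{GR} and \cite{DGL}. For a general state space, \cite{GLL} prove identifiability and consistency in translation models. When the state is observed directly, eigenvalue estimation is treated in \cite{Christensen} and \cite{KLNP}. We know of no earlier parametric rate or limit theorem for the spectrum of a nonparametric diffusion observed in noise of fixed intensity.

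Our results have limits. The state space is compact. The constants depend on the model, and we do not track their dependence on $\delta$ or on the dimension. The rate is optimal, but we do not claim that the limiting variance is the smallest possible.

Section \ref{S:Formulation} states the assumptions. Section \ref{S:Filtering} defines the reduced model and the moments from which it is estimated. Section \ref{S:Obs} states the observability inequality. Section \ref{S:Inference} constructs the estimator and proves the main results, and Section \ref{S:Examples} gives two examples. The appendices contain the remaining proofs.

\section{Problem formulation and preliminary results}\label{S:Formulation}

We work with a single hidden process $Z$, which in \eqref{Eq:Model} is the pair $(X,U)$ with $\delta$ fixed. The observation is
\[
Y_t=\int_0^t h(Z_s)\,ds+W_t,\qquad h=(h^1,\dots,h^n).
\]

\begin{condition}\label{C:Basic}
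The process $Z$ is a diffusion on a compact connected smooth manifold $\cZ$ of dimension $d\ge1$, without boundary. Its generator $L$ is elliptic, has smooth coefficients, and satisfies $L1=0$. The initial law is arbitrary, $h$ is smooth, and $W$ is independent of $Z$.
\end{condition}

Then $Z$ has a unique invariant law $\pi$, with a smooth positive density. We write $L^2$ for the complex space $L^2(\pi)$, $P_t=e^{tL}$, and $p_t$ for the transition density with respect to $\pi$. The adjoint $L^*$ in $L^2$ generates the time-reversed diffusion and has the same principal part as $L$. This principal part defines a Riemannian metric, for which
\[
\Gamma(f,f'):=\tfrac12\big(L(ff')-fLf'-f'Lf\big)=\nabla f\cdot\nabla f'.
\]
We use the classical parabolic estimates (see \cite{Friedman}): $\inf p_1>0$, and for $0<t\le1$ and $j\ge0$,
\begin{gather}
p_t(z,z')+\sqrt t\,|\nabla_zp_t(z,z')|\le Ct^{-d/2}\exp\big(-\dist(z,z')^2/(Ct)\big),\label{Eq:Gauss}\\
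\|P_tf\|_{C^j}\le C_j\min\big(\|f\|_{C^j},\,t^{-j/2}\|f\|_\infty\big).\label{Eq:Smooth}
\end{gather}

Some assumption on the sensor is needed, since a constant sensor reveals nothing. Let $\mathcal G$ be the smallest algebra of real functions that contains $1,h^1,\dots,h^n$ and is closed under $\Gamma$. We ask only that $\mathcal G$ single out one point.

\begin{condition}\label{C:Sensor}
There are $z_0\in\cZ$, an integer $q$ and a map $\Phi\in\mathcal G^q$ such that $d\Phi(z_0)$ is injective and $\Phi(z)\ne\Phi(z_0)$ for all $z\neq z_0$.
\end{condition}

The condition does not involve the drift, and the statistician does not need to know $z_0$ or $\Phi$. It holds if $h$ is an embedding. It fails if a nontrivial isometry preserves $h$. Such failures are exceptional, as we prove in Appendix \ref{A:Generic}.

\begin{proposition}\label{P:Generic}
Condition \ref{C:Sensor} is open in $(L,h)$ for the $C^\infty$ topology. For every $L$ and every $n\ge1$, it holds for a dense set of $h\in C^\infty(\cZ;\R^n)$.
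\end{proposition}

List the eigenvalues of $L$, with algebraic multiplicity, so that $0=\lambda_1>\re\lambda_2\ge\re\lambda_3\ge\cdots$. We fix the number $r$ of modes to be kept.

\begin{condition}\label{C:Gap}
We have $\re\lambda_r>\re\lambda_{r+1}$, and $|\im\lambda_j|<\pi$ for $j\le r$.
\end{condition}

The gap may be arbitrarily small, so the first requirement holds for infinitely many $r$. The second rules out aliasing. It is automatic for reversible diffusions. In general it holds for a small enough unit of time, because passing to $(Z_{ct},c^{-1/2}Y_{ct})$ replaces $(L,h)$ by $(cL,\sqrt c\,h)$.

\section{Filtering equations}\label{S:Filtering}

The unnormalized filter solves the Zakai equation
\[
d\phi_t[f]=\phi_t[Lf]\,dt+\sum_{a=1}^n\phi_t[h^af]\,dY^a_t .
\]
Let $\Pi$ be the spectral projection of $L$ for $\lambda_1,\dots,\lambda_r$, and let $\cS=\Ran\Pi$. Put
\[
L_\cS=L|_\cS,\qquad h^a_\cS f=\Pi(h^af)\quad(f\in\cS).
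\]
The \emph{reduced model} is the $r$-dimensional equation
\begin{equation}\label{Eq:Reduced}
d\bar\phi_t[f]=\bar\phi_t[L_\cS f]\,dt+\sum_{a=1}^n\bar\phi_t[h^a_\cS f]\,dY^a_t,\qquad f\in\cS .
\end{equation}
This is the spectral Galerkin approximation of the Zakai equation. It takes the place of the averaged filter of \cite{PS17}, but it is defined at the actual value of $\delta$ and its relaxation rates are the exact ones. Since $\cZ$ is unknown, the operators $L_\cS,h^1_\cS,\dots,h^n_\cS$ can be learned only up to a common change of basis.

We reach them through the operators
\[
M_0=P_1,\qquad M_af(z)=\E_z\big[Y^a_1f(Z_1)\big]=\int_0^1P_s\big(h^aP_{1-s}f\big)(z)\,ds\quad(1\le a\le n).
\]
Since $\Pi$ commutes with $P_s$,
\begin{equation}\label{Eq:Invert}
\Pi M_0|_\cS=e^{L_\cS},\qquad \Pi M_a|_\cS=\int_0^1e^{sL_\cS}\,h^a_\cS\,e^{(1-s)L_\cS}\,ds .
\end{equation}
By Condition \ref{C:Gap}, the first equation is solved by the principal logarithm. The second is linear in $h^a_\cS$, with nonzero eigenvalues $\int_0^1e^{s\lambda_i+(1-s)\lambda_j}ds$. So the solution of \eqref{Eq:Invert} is locally a holomorphic function of the left sides, and it respects changes of basis.

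Next we describe the statistics to be used. Let $\cH$ be the complex reproducing kernel Hilbert space of functions on $L^2([0,1];\R^n)$ with kernel
\[
\mathcal K(w,w')=\exp\Big(\frac12\int_0^1w(s)\cdot w'(s)\,ds\Big).
\]
Thus $F(w)=\langle F,e(w)\rangle$ for $F\in\cH$, where $e(w)=\mathcal K(\cdot,w)$. At an integer time $j$, define the future and past windows and their features by
\[
w_j^+(s)=Y_{j+s}-Y_j,\qquad w_j^-(s)=Y_j-Y_{j-s}\quad(0\le s\le1),\qquad e_j^\pm=e(w_j^\pm).
\]
As $h$ is bounded, $\|e_0^+\|^3=\exp(\frac34\|w_0^+\|^2)\le C\exp\int_0^1|W_s|^2ds$. The right side is integrable because $1<\pi^2/8$. Hence
\[
OF(z)=\E_zF(w_0^+)
\]
defines a bounded operator $O:\cH\to L^2$. Let $\check O$ be the same operator for the pair $(L^*,h)$. In the stationary regime, $\check OF(z)=\E[F(w_j^-)\mid Z_j=z]$.

For convenience the data are $(Y_t)_{t\le T+8}$, with $T$ an integer. Write $e\otimes e'$ for the operator $F\mapsto\langle F,e'\rangle e$. For integers $i,l\ge0$ and $1\le a\le n$, set
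\begin{align*}
\hat H[P_l]&=\frac1T\sum_{j=1}^Te_j^-\otimes e^+_{j+l},\\
\hat H[P_iM_aP_l]&=\frac1T\sum_{j=1}^T\big(Y^a_{j+i+1}-Y^a_{j+i}\big)\,e_j^-\otimes e^+_{j+i+1+l}.
\end{align*}
The product in brackets is only a label, and we need total lags up to $7$. By the Markov property, the stationary mean of $\hat H[M]$ is
\[
H[M]=\check O^*MO .
\]

\begin{lemma}\label{L:Moments}
Assume Condition \ref{C:Basic}. In Hilbert--Schmidt norm, $\E\|\hat H[M]-H[M]\|^2\le C/T$, and the variables $\sqrt T(\hat H[M]-H[M])$ converge jointly in law to a centered Gaussian limit.
\end{lemma}

\begin{proof}
The $j$th summand depends on $Z$ and on the increments of $W$ over $[j-1,j+8]$. Its factors are bounded by functions of $W$ over disjoint intervals, so its third moment is bounded. Since $\inf p_1>0$, the process $Z$ is uniformly geometrically ergodic. The conditional mean of the $j$th summand given the history up to time $i$ is therefore within $Ce^{-c(j-i)}$ of $H[M]$ for $i\le j-1$. This gives the first claim.

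A stationary sequence in a separable Hilbert space with a finite third moment and geometrically decaying strong mixing coefficients satisfies the central limit theorem \cite{Dehling}. This gives the second claim if $Z_0\sim\pi$. In general, couple $Z$ with a stationary copy so that they agree after a finite random time, and use the same $W$. The two sums then differ in finitely many terms.
\end{proof}

\section{Observability of the filter}\label{S:Obs}

The element $O^*u$ is the mean of the feature $e_0^+$ when $Z_0$ has the signed law $u\,d\pi$. The next theorem says that it controls the whole law of the hidden state a short time later.

\begin{theorem}\label{T:Obs}
Assume Conditions \ref{C:Basic} and \ref{C:Sensor}. Then
\begin{equation}\label{Eq:Obs}
\|P_{1/2}^*u\|_{L^2}\le C\|O^*u\|_{\cH}\qquad\text{for all }u\in L^2 .
\end{equation}
Consequently there are compact operators $K:L^2\to\cH$ and $J:\cH\to L^2$ with
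\begin{equation}\label{Eq:Factor}
P_1=OK=J\check O^* .
\end{equation}
The numbers $C$, $\|K\|$ and $\|J\|$ can be taken locally bounded in $(L,h)$ for the $C^\infty$ topology.
\end{theorem}

Observability of the filter in the sense of \cite{vanHandel} means that the law of $Y$ determines the initial law. It is shown in \cite{KimMehta} that this is equivalent to approximate controllability of a dual equation. These properties correspond to $O$ having dense range, which gives no rate. By contrast, \eqref{Eq:Factor} is exact: if $L\varphi=\lambda\varphi$, then $F=e^{-\lambda}K\varphi$ satisfies $\E_zF(w_0^+)=\varphi(z)$ for every $z$. Range conditions of this kind govern root-$T$ estimation in instrumental variable problems \cite{ST}, where they are hypotheses. Here they follow from ellipticity and Condition \ref{C:Sensor}. The proof is in Appendix \ref{A:Obs}.

\section{On statistical inference for the reduced model}\label{S:Inference}

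Write $\hat H=\hat H[P_0]$ and $H=H[P_0]$, and define
\[
\eta=T^{-1/3},\qquad R=(\hat H^*\hat H+\eta^2)^{-1}\hat H^*,\qquad \sA[M]=R\,\hat H[P_1MP_1].
\]
The operators $\sA[M]$ are regularized versions of the usual spectral estimators. Our bound on their bias is of order $\eta$, while $\eta$ must be large compared with the sampling error $T^{-1/2}$. As in bias-corrected semiparametric estimation, we therefore arrange for the bias to enter only through its square. For $M\in\mathcal M:=\{I,M_0,\dots,M_n\}$, define an operator on $\cH^2$ by
\begin{equation}\label{Eq:Block}
\bA[M]=\begin{pmatrix}I&0\\-\sA[I]&I\end{pmatrix}
\begin{pmatrix}\sA[MP_2]&\sA[M]\\ \sA[P_2MP_2]&\sA[P_2M]\end{pmatrix}.
\end{equation}
Let $\hat\Pi$ be the spectral projection of $\bA[I]$ for its $r$ eigenvalues of largest modulus, and let $\hat\cS=\Ran\hat\Pi$. On $\hat\cS$, put
\[
\hat M_a=\hat\Pi\,\bA[M_a]\,\big(\bA[I]|_{\hat\cS}\big)^{-1},\qquad 0\le a\le n .
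\]
The estimator $(\hat L,\hat h^1,\dots,\hat h^n)$ is the solution of \eqref{Eq:Invert} with $\hat M_0,\dots,\hat M_n$ on the left sides. It is set to zero if one of these steps is undefined.

Every $\sA[M]$ has its range in the span of $e_1^+,\dots,e_T^+$. So the computation is linear algebra on matrices of size $O(T)$ built from values of $\mathcal K$. The hidden dimension does not enter it.

\begin{theorem}\label{T:Rate}
Assume Conditions \ref{C:Basic}, \ref{C:Sensor} and \ref{C:Gap}. With probability tending to one, all steps above are defined. There are random linear isomorphisms $\Lambda_T:\hat\cS\to\cS$ such that
\[
\mathcal E_T:=\Big(\Lambda_T\hat L\Lambda_T^{-1}-L_\cS,\ \big(\Lambda_T\hat h^a\Lambda_T^{-1}-h^a_\cS\big)_{1\le a\le n}\Big)=O_{\PP}(T^{-1/2}).
\]
Both statements are uniform in the initial law. They are also uniform over any $C^\infty$-compact set of pairs $(L,h)$ on $\cZ$ that satisfy the conditions with the same $r$.
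\end{theorem}

\begin{proof}
Write $\Delta_M=\hat H[P_1MP_1]-H[P_1MP_1]$. Let $\zeta$ be the largest of $\|\hat H-H\|$ and the norms of those $\Delta_M$ that occur in \eqref{Eq:Block}. By Lemma \ref{L:Moments}, $\zeta=O_\PP(T^{-1/2})$. We work on the event $\{\zeta\le\eta\}$, whose probability tends to one.

\emph{Step 1: an approximate factorization of $P_2$.} The spectral theorem gives
\[
\|R\|\le\frac1{2\eta},\qquad \|R\hat H\|,\ \|\hat HR\|\le1,\qquad \|\hat H-\hat HR\hat H\|\le\frac\eta2 .
\]
Hence $\|RH\|,\|HR\|\le2$ and $\|H-HRH\|\le4\eta$. Using \eqref{Eq:Factor}, define
\[
\sU=R\check O^*P_1=RHK,\qquad \sV=P_1O=JH .
\]
Then $\|\sU\|$ and $\|\sV R\|$ are bounded by a constant, and
\[
\sA[M]=\sU M\sV+R\Delta_M .
\]
Also $P_2=J\check O^*OK=JHK$, so
\begin{equation}\label{Eq:D}
D:=P_2-\sV\sU=J(H-HRH)K,\qquad\|D\|\le C\eta .
\end{equation}

\emph{Step 2: the bias is squared.} Put
\[
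\bU=\begin{pmatrix}\sU\\ \sU D\end{pmatrix}:L^2\to\cH^2,\qquad \bV=\begin{pmatrix}P_2\sV&\sV\end{pmatrix}:\cH^2\to L^2 .
\]
Then
\begin{equation}\label{Eq:Square}
\bV\bU=P_2(P_2-D)+(P_2-D)D=P_4-D^2 .
\end{equation}
Multiplying out \eqref{Eq:Block} gives $\bA[M]=\bU M\bV+\bE_M$. The two columns of $\bE_M$, for $M'=MP_2$ and $M'=M$ respectively, are
\[
\begin{pmatrix}R\Delta_{M'}\\ R\Delta_{P_2M'}-R\Delta_I\sU M'\sV-\sU\sV R\Delta_{M'}-R\Delta_IR\Delta_{M'}\end{pmatrix}.
\]
The corresponding entries of $\bV\bE_M$ are
\begin{equation}\label{Eq:VE}
\sV R\big(\Delta_{P_2M'}-\Delta_I\sU M'\sV\big)+D\sV R\Delta_{M'}-\sV R\Delta_IR\Delta_{M'} .
\end{equation}
Therefore $\|\bE_M\|\le C\zeta/\eta$ and $\|\bV\bE_M\|\le C\zeta$.

\emph{Step 3: a nearly triangular form.} Define $\iota:\cH^2\to L^2\oplus\cH^2$ by $\iota v=(\bV v,v)$, and set $\bB_T[M](f,v)=\iota(\bU Mf+\bE_Mv)$. By \eqref{Eq:Square},
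\begin{equation}\label{Eq:B}
\bB_T[M]=\begin{pmatrix}(P_4-D^2)M&\bV\bE_M\\ \bU M&\bE_M\end{pmatrix}.
\end{equation}
The map $\iota$ is injective, $\bB_T[M]\iota=\iota\bA[M]$, and $\Ran\bB_T[M]\subset\Ran\iota$. So $\bB_T[I]$ and $\bA[I]$ have the same nonzero eigenvalues, with the same multiplicities, and $\iota$ intertwines their spectral projections. Up to a change of basis, we may therefore compute $\hat M_a$ from $\bB_T$.

\emph{Step 4: the second row causes no error by itself.} Choose $\varrho$ with $e^{4\re\lambda_{r+1}}<\varrho<e^{4\re\lambda_r}$. For an operator $G:L^2\to\cH^2$, consider the family
\[
\bB^G[M]=\begin{pmatrix}P_4M&0\\GM&0\end{pmatrix},\qquad M\in\mathcal M .
\]
The resolvent of $\bB^G[I]$ on $|z|=\varrho$ is bounded in terms of $\|G\|$ and the resolvent of $P_4$. The spectral subspace outside this circle is $j_G\cS$, where $j_Gf=(P_4f,Gf)$. For a family $\bB=(\bB[M])_{M\in\mathcal M}$ near $\bB^G$, the projection
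\[
\bP=I-\frac1{2\pi i}\oint_{|z|=\varrho}(z-\bB[I])^{-1}dz
\]
is thus holomorphic in $\bB$ and has rank $r$.

Let $\gamma(f,v)=(P_4|_\cS)^{-1}\Pi f$. As $\gamma j_G=I$ on $\cS$, the restriction of $\gamma$ to $\Ran\bP$ is invertible, with inverse $\gamma^{-1}=\bP j_G(\gamma\bP j_G)^{-1}$. Define operators on $\cS$ by
\[
N_M=\gamma\,\bP\,\bB[M]\,\gamma^{-1},\qquad \Psi_M(\bB)=N_MN_I^{-1}.
\]
At $\bB^G$ we have $N_I=P_4|_\cS$. So, for $\|G\|\le C$, the map $\Psi_M$ is holomorphic and uniformly Lipschitz on a ball of fixed radius about $\bB^G$. Its definition does not depend on $G$.

Suppose that the first row of $\bB[M]$ is $(P_4M,\,0)$ for every $M\in\mathcal M$, and let $p(f,v)=f$. Then $p\bB[M]=P_4Mp$, and hence $p\bP=\Pi p$. It follows that $p\gamma^{-1}=P_4|_\cS$ and $N_M=\Pi MP_4|_\cS$. Thus
\begin{equation}\label{Eq:Exact}
\Psi_M(\bB)=\Pi M|_\cS ,
\end{equation}
whatever the second rows are.

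\emph{Step 5: conclusion.} Let $\bB_T^\circ$ be the family obtained from \eqref{Eq:B} by replacing each first row with $(P_4M,\,0)$. Both $\bB_T$ and $\bB_T^\circ$ are within $o_\PP(1)$ of $\bB^{\bU}$, and
\[
\|\bB_T-\bB_T^\circ\|\le C(\eta^2+\zeta)=O_\PP(T^{-1/2}).
\]
In particular, with probability tending to one, $\bA[I]$ has exactly $r$ eigenvalues outside the circle. Take $\Lambda_T=\gamma\iota|_{\hat\cS}$. By Step 3 and \eqref{Eq:Exact},
\begin{equation}\label{Eq:Error}
\Lambda_T\hat M_a\Lambda_T^{-1}-\Pi M_a|_\cS=\Psi_{M_a}(\bB_T)-\Psi_{M_a}(\bB_T^\circ)=O_\PP(T^{-1/2}).
\end{equation}
Solving \eqref{Eq:Invert} gives the bound on $\mathcal E_T$.

The constants depend only on $\|K\|$, $\|J\|$, $\|h\|_\infty$, $\inf p_1$, the resolvent of $P_4$ on the circle, and the Lipschitz constant of the solution map of \eqref{Eq:Invert}. These are controlled locally uniformly in $(L,h)$, by Theorem \ref{T:Obs} and the continuous dependence of $p_1$ on $L$. Compactness gives the uniform statement.
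\end{proof}

We turn to the limit law. Complex matrices are regarded as real vectors.

\begin{theorem}\label{T:CLT}
Assume Conditions \ref{C:Basic}, \ref{C:Sensor} and \ref{C:Gap}.
\begin{enumerate}
\item As $T\to\infty$, $\sqrt T\,\mathcal E_T$ converges in law to a centered Gaussian vector.
\item Let $\lambda\ne0$ be a simple eigenvalue of $L_\cS$, and let $\hat\lambda$ be the nearest eigenvalue of $\hat L$. There are $F_+,F_-\in\cH$ such that
\begin{equation}\label{Eq:Influence}
\hat\lambda-\lambda=\frac{e^{-9\lambda}}T\sum_{j=1}^T\overline{F_-(w_j^-)}\,\Big(F_+(w^+_{j+7})-e^\lambda F_+(w^+_{j+6})\Big)+o_\PP(T^{-1/2}).
\end{equation}
The Gaussian limit of $\sqrt T(\hat\lambda-\lambda)$ is not zero.
\item No estimator of such an eigenvalue has error $o_\PP(T^{-1/2})$ uniformly over the compact sets of Theorem \ref{T:Rate}.
\end{enumerate}
\end{theorem}

By the delta method, part 1 applies to every smooth function of the reduced model \eqref{Eq:Reduced} that does not depend on the basis. For such functions the unknown $\Lambda_T$ drops out.

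\begin{proof}
\emph{Part 1.} We first show that $\sU$ and $\sV R$ have deterministic limits. If $F\in\ker H$, then $RHF=0$. If $F=H^*F'$, then
\[
RHF-F=(R\hat H-I)\hat H^*F'-(R\hat H-I)(\hat H-H)^*F'-R(\hat H-H)F ,
\]
which has norm $O(\eta+\zeta+\zeta/\eta)=o_\PP(1)$. Since $\|RH\|\le2$, the operators $RH$ converge strongly, in probability, to the orthogonal projection onto $(\ker H)^\perp$. The same argument for $\hat H^*$ shows that $(HR)^*$ converges to the orthogonal projection onto $\overline{\Ran H}$. As $K$ and $J$ are compact, it follows that
\[
\sU=RHK\to\sU_\infty,\qquad \sV R=JHR\to J_\infty
\]
in operator norm, in probability. The limits satisfy $\sV\sU_\infty=P_2$ and $J_\infty HK=P_2$.

Put $\bU_\infty=\binom{\sU_\infty}{0}$ and $\bB_\infty=\bB^{\bU_\infty}$. Both $\bB_T$ and $\bB_T^\circ$ converge to $\bB_\infty$. So the right side of \eqref{Eq:Error} equals
\[
\Psi_{M_a}'(\bB_\infty)(\bB_T-\bB_T^\circ)+o_\PP(T^{-1/2}).
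\]
The quantities $\eta^2$, $\eta\zeta$ and $\zeta^2/\eta$ are all $o_\PP(T^{-1/2})$. By \eqref{Eq:D} and \eqref{Eq:VE}, up to such an error $\bB_T-\bB_T^\circ$ has only an upper right block, with entries
\begin{equation}\label{Eq:Linear}
J_\infty\big(\Delta_{P_2M'}-\Delta_I\sU_\infty M'\sV\big),\qquad M'=MP_2,\ M .
\end{equation}
These are fixed bounded linear functions of the errors $\Delta$. Lemma \ref{L:Moments} and the delta method for \eqref{Eq:Invert} give part 1.

\emph{Part 2.} Let $L\varphi=\lambda\varphi$ and $L^*\psi=\bar\lambda\psi$, with $\langle\varphi,\psi\rangle=1$. For $\bB$ near $\bB_\infty$, the eigenvalue $\mu$ of $\Psi_{P_1}(\bB)$ near $e^\lambda$ is simple. It satisfies
\[
\bP\big(\bB[P_1]-\mu\bB[I]\big)x=0
\]
for a holomorphic choice of $x\in\Ran\bP$, equal to $x_\infty=(P_4\varphi,\bU_\infty\varphi)$ at $\bB_\infty$.

Let $y(f,v)=\langle f,\psi\rangle$. At $\bB_\infty$ we have $y\bP=y$, and the operator $\bB[P_1]-\mu\bB[I]$ annihilates $x_\infty$ on the right and $y$ on the left. Also $y\bB_\infty[I]x_\infty=e^{8\lambda}$. Differentiating in a direction $\dot\bB$ therefore gives
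\[
\dot\mu=e^{-8\lambda}\,y\big(\dot\bB[P_1]-e^\lambda\dot\bB[I]\big)x_\infty .
\]
Insert \eqref{Eq:Linear}. Only $M'=MP_2$ contributes, and the terms with $\Delta_I$ cancel because $\sV\sU_\infty\varphi=P_2\varphi$. With $F_+=\sU_\infty\varphi$ and $F_-=J_\infty^*\psi$, we obtain
\[
\dot\mu=e^{-8\lambda}\big\langle(\Delta_{P_5}-e^\lambda\Delta_{P_4})F_+,F_-\big\rangle .
\]
Since $P_1OF_+=P_2\varphi$, we have $(H[P_7]-e^\lambda H[P_6])F_+=0$. Taking the logarithm of $\mu$ gives \eqref{Eq:Influence}.

The functionals $F_\pm$ are continuous. They are not constant, because $P_1OF_+=P_2\varphi$ and $P_1^*\check OF_-=P_2^*\psi$ are not. Take $Z$ stationary and condition on its path. The unit windows of $Y$ are then independent, and their laws have full support. In the Hoeffding decomposition of the sum in \eqref{Eq:Influence}, the pair of windows $[j-1,j]$ and $[j+7,j+8]$ receives a contribution from exactly one product. So the variance of the sum is at least
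\[
T\,\E\Big[\operatorname{Var}\big(F_-(w_1^-)\mid Z\big)\operatorname{Var}\big(F_+(w_8^+)\mid Z\big)\Big],
\]
and this expectation is positive.

\emph{Part 3.} For a smooth real vector field $v$, consider the generators $L+sv$, with $h$ and the initial law unchanged. They satisfy our conditions for small $|s|$, and $d\lambda/ds=\langle v\varphi,\psi\rangle$ at $s=0$. This is nonzero for some $v$. Otherwise $\varphi$ would be locally constant on $\{\psi\ne0\}$, and $\lambda=\langle L\varphi,\psi\rangle$ would vanish.

By Girsanov's theorem, the relative entropy between the laws of $Z$ for $s$ and for $0$ is at most $Cs^2T$. The same bound then holds for $Y$. For $s=cT^{-1/2}$ with $c$ small, the two laws of the data are within $1/2$ in total variation, while the eigenvalues differ by at least $c'T^{-1/2}$. Any estimator therefore errs by at least $c'T^{-1/2}/2$ with probability at least $1/4$ in one of the two models.
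\end{proof}

\section{Examples}\label{S:Examples}

\subsection{Slow parameters at a fixed value of $\delta$}

Consider \eqref{Eq:Model} with smooth coefficients and with $\sigma\sigma^\top$ and $\tau\tau^\top$ positive definite. Suppose that the slow equation is autonomous and known up to a parameter in a compact set $\Theta\subset\R^p$:
\[
dU_t=g_\theta(U_t)\,dt+\tau_\theta(U_t)\,dV_t .
\]
The fast coefficients $b,\sigma$, the sensor $h$, the fast dimension $m$ and the number $\delta$ are unknown. The functions $b,\sigma,h$ may depend on both variables.

Let $\lambda_j(\theta)$ be the eigenvalues of the generator of $U$, and assume that they satisfy Condition \ref{C:Gap} for all $\theta\in\Theta$. Put
\[
\mathsf t(\theta)=\Big(\sum_{j\le r}\lambda_j(\theta)^i\Big)_{1\le i\le r},\qquad \hat{\mathsf t}=\big(\re\tr\hat L^i\big)_{1\le i\le r},
\]
and let $\hat\theta$ minimize $|\mathsf t(\theta)-\hat{\mathsf t}|$ over $\Theta$.

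\begin{corollary}
Suppose that $\mathsf t$ is injective and $C^1$, and that the true parameter $\alpha$ is an interior point of $\Theta$ at which $\mathsf t'$ has full rank $p$. There is $\delta_0>0$ with the following property. For every fixed $\delta<\delta_0$ and every sensor satisfying Condition \ref{C:Sensor}, $\sqrt T(\hat\theta-\alpha)$ converges in law to a centered normal vector.
\end{corollary}

\begin{proof}
Given the path of $U$, the process $(X_{\delta s})_{s\ge0}$ is a time-inhomogeneous diffusion on $\TT^m$. In divergence form, its coefficients have ellipticity and size bounds that do not depend on the path or on $\delta$. The fundamental solution of such an equation has a Gaussian lower bound depending only on these bounds \cite{Aronson}. So the conditional transition law of $X$ over a time $\delta$ dominates $c$ times the uniform law, for a fixed $c\in(0,1)$. Hence
\[
|P_tf(x,u)-P_tf(x',u)|\le2(1-c)^{\lfloor t/\delta\rfloor}\|f\|_\infty .
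\]
The functions of $u$ alone form an invariant subspace of $C(\TT^m\times\TT^k)$. By the last bound, $P_1$ has spectral radius at most $(1-c)^{1/\delta}$ on the quotient. So every generalized eigenfunction of $L$ with $\re\lambda>\delta^{-1}\log(1-c)$ depends on $u$ only.

Choose $\delta_0$ so that $\delta_0^{-1}\log(1-c)<\re\lambda_r(\alpha)$. For $\delta<\delta_0$, the operator $L$ then satisfies Condition \ref{C:Gap}, and its first $r$ eigenvalues are exactly the $\lambda_j(\alpha)$. By Theorem \ref{T:CLT}, $\sqrt T(\hat{\mathsf t}-\mathsf t(\alpha))$ is asymptotically normal. Injectivity and compactness give $\hat\theta\to\alpha$ in probability. The first order condition, with $A=\mathsf t'(\alpha)$, then gives
\[
\hat\theta-\alpha=(A^\top A)^{-1}A^\top\big(\hat{\mathsf t}-\mathsf t(\alpha)\big)+o_\PP(T^{-1/2}).\qedhere
\]
\end{proof}

For instance, let $U$ be a noisy phase on $\R/2\pi\mathbb Z$, with $dU_t=\theta_1dt+\sqrt{2\theta_2}\,dV_t$, $0<\theta_1<\pi$ and $\theta_2>0$. For $r=3$ the eigenvalues are $0$ and $-\theta_2\pm i\theta_1$, and the corollary applies to both the frequency and the diffusivity.

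\subsection{Second order statistics are not enough}\label{S:Muntz}

This example shows why the features $e_j^\pm$ are nonlinear. Let $L$ be the Laplacian on $(\R/2\pi\mathbb Z)^d$ with $d\ge2$. By Proposition \ref{P:Generic} and Baire's theorem, there is a scalar sensor that satisfies Condition \ref{C:Sensor} and has no vanishing Fourier coefficient. Theorem \ref{T:Rate} applies with $r=2d+1$. The stationary covariance of $h(Z)$ is
\[
C(t)=\sum_{\nu\in\mathcal N}c_\nu e^{-\nu t},\qquad c_\nu>0,
\]
where $\mathcal N$ is the set of positive integers that are sums of $d$ squares.

Now replace $L$ by $(1+s)L$. For finitely many $\nu$, also multiply the component of $h$ in the $\nu$-eigenspace by $(1+s\beta_\nu/c_\nu)^{1/2}$. At $s=0$ the spectral gap has derivative $1$, while
\[
\partial_sC(t)=\sum_\nu\beta_\nu e^{-\nu t}-t\sum_\nu\nu c_\nu e^{-\nu t}.
\]
The set $\mathcal N$ contains the primes congruent to $1$ modulo $4$, so $\sum_{\mathcal N}1/\nu=\infty$. By the M\"untz--Sz\'asz theorem, the functions $e^{-\nu t}$ then span a dense subspace of $L^2(0,\infty)$. So the $\beta_\nu$ can be chosen to make $\|\partial_sC\|_{L^2}$ as small as we like. The spectral gap is therefore not a Lipschitz function of the covariance, or of the power spectrum, in the $L^2$ norm.

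\appendix

\section{Proof of Theorem \ref{T:Obs}}\label{A:Obs}

Throughout, $u$ is smooth and real, $u_t=P_t^*u$, and $(f,f')=\int ff'\,d\pi$. The norm $\|u_t\|_1$ is nonincreasing in $t$. Normalize $\Phi$ so that $\Phi(z_0)=0$ and $|\Phi|\le1$, and put $\rho=|\Phi|^2$. By Condition \ref{C:Sensor} there is $c_0\in(0,1]$ such that
\begin{equation}\label{Eq:BiLip}
\dist(z,z')\le C|\Phi(z)-\Phi(z')|\qquad\text{on }\{\rho\le c_0\}.
\end{equation}
Let $\omega=\{\rho<c_0/2\}$.

Lemmas \ref{L:Words}--\ref{L:Local} show that $\|O^*u\|$ controls $u_t$ on $\omega$, up to an exponentially small error. They generate new multipliers by double commutators, an idea familiar from saturation arguments in bilinear control \cite{DN}. Lemma \ref{L:FI} passes from $\omega$ to $\cZ$. The errors are then removed by an iteration over shrinking time intervals, in the manner of \cite{LR} and \cite{Miller}.

Fix a probability density $\chi\in C_c^\infty(0,1)$. For $0<\eps\le1$, let $Q_\eps=\int\chi(s)P_{\eps s}\,ds$. An \emph{$\eps$-word of length $l$} is a product, in any order, of $l$ factors of the form $Q_\eps h^a$ and any number of factors $P_s$. Here $h^a$ acts by multiplication. The \emph{duration} of the word is $l\eps$ plus the sum of the times $s$.

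\begin{lemma}\label{L:Words}
If $\mathcal W$ is an $\eps$-word of length $l$ and duration at most $1$, then
\[
|(u,\mathcal W1)|\le(Cl\eps^{-3})^l\,\|O^*u\|,
\]
where the factor is $1$ for $l=0$.
\end{lemma}

\begin{proof}
It is enough to find $F\in\cH$ with $OF=\mathcal W1$ and $\|F\|\le(Cl\eps^{-3})^l$. For $l=0$ take $F=1$. For $l\ge1$, the Markov property gives
\[
\mathcal W1(z)=\int\kappa(t)\,\E_z\prod_{i=1}^lh^{a_i}(Z_{t_i})\,dt,\qquad\kappa(t)=\prod_{i=1}^l\chi_i(t_i-t_{i-1}),\quad t_0=0 .
\]
Each $\chi_i$ is a translate of $\eps^{-1}\chi(\cdot/\eps)$, and $\kappa$ has compact support in $\{0<t_1<\dots<t_l<1\}$. Put
\[
F(w)=(-1)^l\int\partial_1\cdots\partial_l\kappa(t)\prod_{i=1}^lw^{a_i}(t_i)\,dt .
\]

Condition on $Z$ and expand $\E[\prod_iY^{a_i}_{t_i}\mid Z]$ by Wick's formula. A term that pairs two indices $i<j$ contains $\min(t_i,t_j)=t_i$ and does not depend on $t_j$, so it integrates to zero. Integrating the remaining term by parts gives $OF=\mathcal W1$.

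Expanding the exponential in $\mathcal K$ shows that $\|F\|\le(2^ll!)^{1/2}\|\partial_1\cdots\partial_l\kappa\|_2$. This derivative is a sum of at most $2^l$ products, in which each $\chi_i$ is differentiated at most twice. Its norm is thus at most $(C\eps^{-5/2})^l$.
\end{proof}

\begin{lemma}\label{L:Waves}
For all large integers $N$, all $t\in[0,\frac12]$ and all $\xi\in\mathbb Z^q$ with $|\xi|_\infty\le N^{5/4}$,
\[
\big|(u_t,e^{i\xi\cdot\Phi-N\rho})\big|\le N^{-2q}\|e^{-N\rho}u_t\|_1+e^{CN^{3/2}\log N}\|O^*u\| .
\]
\end{lemma}

\begin{proof}
Set
\[
\nu=\lceil N^{3/2}\rceil,\qquad g=\frac{i\xi\cdot\Phi-N\rho}\nu,\qquad s=N^{-4q-6},\qquad\beta=N^{5/4}\sqrt s=N^{-2q-7/4}.
\]
Then $|g|\le CN^{-1/4}$. The function $p=\sum_{j<8q+8}g^j/j!$ satisfies $|p-e^g|\le C\beta$. It is a polynomial in $\Phi$ whose degree and coefficients are bounded uniformly in $N$ and $\xi$.

\emph{Approximation of $p$ by words.} For smooth $f,f'$, the commutator $[[L,f],f']$ is multiplication by $2\Gamma(f,f')$. So multiplication by any element of $\mathcal G$ is a noncommutative polynomial in $L,h^1,\dots,h^n$. The same holds for $p$, with bounded degree and coefficients. In this polynomial, replace $L$ by $(P_\eps-I)/\eps$ and $h^a$ by $Q_\eps h^a$, and call the result $p_\eps$.

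By \eqref{Eq:Smooth}, each substitute is bounded from $C^{j+2}$ to $C^j$ uniformly in $\eps$. It differs from the original by $O(\eps)$ as a map from $C^{j+4}$ to $C^j$. Telescoping gives $\|(p_\eps-p)f\|_\infty\le C\eps\|f\|_{C^{j_0}}$ for a fixed $j_0$. Take $\eps=s^{1+j_0/2}$ and $S=p_\eps P_s$. By \eqref{Eq:Smooth} again,
\begin{equation}\label{Eq:Unweighted}
\|(S-pP_s)f\|_\infty\le Cs\|f\|_\infty
\end{equation}
for bounded measurable $f$. The operator $S$ is a combination of boundedly many $\eps$-words, with length at most $C$, duration at most $Cs$ and coefficients at most $N^C$.

\emph{Weighted bounds.} For $0\le j\le\nu$, let $m_j=|e^{jg}|=e^{-jN\rho/\nu}$, so that $e^{-N}\le m_j\le1$. We claim that
\begin{equation}\label{Eq:Weighted}
|f|\le m_j\quad\Longrightarrow\quad|(S-pP_s)f|\le C\beta m_j .
\end{equation}
Fix $z$ and split $f$ into its parts inside and outside the ball of radius $1/N$ about $z$. On the ball $m_j\le Cm_j(z)$, so \eqref{Eq:Unweighted} handles the inner part. Each word is dominated by a constant times an average of operators $P_{t'}$ with $t'\le Cs$. By \eqref{Eq:Gauss}, the outer part therefore contributes at most $N^C\exp(-1/(CN^2s))\le\beta e^{-N}$. This proves \eqref{Eq:Weighted}.

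Next, $|e^{jg(z')}-e^{jg(z)}|\le m_j(z)\big(e^{CN^{5/4}\dist(z,z')}-1\big)$. So \eqref{Eq:Gauss} gives
\[
|P_se^{jg}-e^{jg}|\le C\beta m_j,\qquad P_sm_j\le(1+C\beta)m_j ,
\]
where the second bound is the first with $\xi=0$.

\emph{Iteration.} The errors $r_j=S^j1-e^{jg}$ satisfy $r_0=0$ and
\[
r_{j+1}=Sr_j+(S-pP_s)e^{jg}+p\,(P_se^{jg}-e^{jg})+(p-e^g)e^{jg}.
\]
Since $m_{j+1}=|e^g|m_j\ge m_j/2$, the preceding bounds give
\[
\|r_{j+1}/m_{j+1}\|_\infty\le(1+C\beta)\|r_j/m_j\|_\infty+C\beta .
\]
Hence $|r_\nu|\le C\nu\beta\,e^{-N\rho}\le N^{-2q}e^{-N\rho}$ for large $N$.

Finally, $P_tS^\nu$ is a combination of at most $C^\nu$ $\eps$-words, with coefficients at most $N^{C\nu}$. They have length at most $C\nu$ and duration at most $\frac12+C\nu s\le1$. As $\eps$ is a fixed power of $1/N$, Lemma \ref{L:Words} gives $|(u_t,S^\nu1)|\le e^{C\nu\log N}\|O^*u\|$. The lemma follows from $e^{i\xi\cdot\Phi-N\rho}=S^\nu1-r_\nu$.
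\end{proof}

\begin{lemma}\label{L:Local}
For all large integers $N$ and all $t\ge0$ with $t+1/N\le\frac12$,
\[
\sup_\omega|u_{t+1/N}|\le e^{-c_0N/3}\|u_t\|_1+e^{CN^{3/2}\log N}\|O^*u\| .
\]
\end{lemma}

\begin{proof}
Write $I(t)=\|e^{-N\rho}u_t\|_1$ and $s=N^{-2}$. Then $I(t+s)=(u_t,e^{-N\rho}f)$, where
\[
f=e^{N\rho}P_s\big(e^{-N\rho}\operatorname{sign}u_{t+s}\big).
\]
By \eqref{Eq:Gauss}, $|f|\le C$ and $|\nabla f|\le CN$. By \eqref{Eq:BiLip} and Lipschitz extension, there is a function $\tilde f$ on $(\R/2\pi\mathbb Z)^q$ with $f=\tilde f\circ\Phi$ on $\{\rho\le c_0\}$. It is bounded by $C$ and has Lipschitz constant at most $CN$.

Take the Fej\'er mean of $\tilde f$ of degree $\lfloor N^{5/4}\rfloor$ in each variable. It is bounded by $C$ and is uniformly within $CN^{-1/4}\log N$ of $\tilde f$. It has at most $CN^{5q/4}$ coefficients, each bounded by $C$. Applying Lemma \ref{L:Waves} to each term gives
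\[
I(t+s)\le C\big(N^{-1/4}\log N+N^{-3q/4}\big)I(t)+Ce^{-c_0N}\|u_t\|_1+e^{CN^{3/2}\log N}\|O^*u\| .
\]
For large $N$ the factor in front of $I(t)$ is at most $1/e$. After $N-1$ iterations,
\[
I\big(t+(N-1)s\big)\le Ce^{-c_0N}\|u_t\|_1+e^{CN^{3/2}\log N}\|O^*u\| .
\]
By \eqref{Eq:Gauss}, $p_s(z,z')\le CN^de^{N\rho(z')-N\rho(z)}$. So $|u_{t+Ns}(z')|\le CN^de^{N\rho(z')}I(t+(N-1)s)$. It remains to use $\rho<c_0/2$ on $\omega$.
\end{proof}

The next lemma is the observability estimate of \cite{FI}. We recall its proof, which is short on a manifold without boundary.

\begin{lemma}\label{L:FI}
There is $C_1$ such that $\|u_{t+\ell}\|_1\le e^{C_1/\ell}\sup_{[t,t+\ell]\times\omega}|u|$ for all $t\ge0$ and $0<\ell\le1$.
\end{lemma}

\begin{proof}
Take $t=0$ and write $L^*=\Delta+b\cdot\nabla$, with $\Delta$ the Laplace--Beltrami operator. Integrals are taken with respect to Riemannian volume and, when double, also over $t\in(0,\ell)$. Moving the critical points of a Morse function by a diffeomorphism, we obtain a smooth $\psi$ with no critical point outside $\omega$. Let $C_0$ bound its Hessian. Fix $\beta>0$ with $\beta|\nabla\psi|^2>2C_0$ outside $\omega$. For $A\ge1$, put
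\[
\phi=e^{\beta\psi},\qquad\kappa=1+\max\phi-\phi,\qquad\vartheta(t)=\frac At+\frac A{\ell-t},\qquad v=e^{-\vartheta\kappa}u .
\]
Then $\vartheta\ge A$, $|\vartheta'|\le\vartheta^2/A$ and $|\vartheta''|\le2\vartheta^3/A^2$. Until $A$ is fixed, constants do not depend on it.

We have $e^{-\vartheta\kappa}(\partial_t-\Delta)u=\mathcal Pv+\mathcal Qv$, where
\[
\mathcal P=-\Delta-\vartheta^2|\nabla\phi|^2+\vartheta'\kappa,\qquad\mathcal Q=\partial_t+2\vartheta\nabla\phi\cdot\nabla+\vartheta\Delta\phi .
\]
Integration by parts gives
\begin{gather}
2\iint\mathcal Pv\,\mathcal Qv=\iint4\vartheta\nabla^2\phi(\nabla v,\nabla v)+\vartheta^3\big(4\nabla^2\phi(\nabla\phi,\nabla\phi)+O(1/A)\big)v^2,\notag\\
\int\phi|\nabla v|^2=\int\phi\,v\,\mathcal Pv+\vartheta^2\big(\phi|\nabla\phi|^2+O(1/A)\big)v^2 .\label{Eq:Grad}
\end{gather}
Since $\nabla^2\phi\ge\phi\,(\beta^2d\psi\otimes d\psi-C_0\beta)$, these identities imply
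\[
2\iint\mathcal Pv\,\mathcal Qv\ge\iint\vartheta^3\Big(4\beta^3\phi^3|\nabla\psi|^2\big(\beta|\nabla\psi|^2-2C_0\big)-\frac CA\Big)v^2-C\vartheta|v\,\mathcal Pv| .
\]
On the other hand, $\mathcal Pv+\mathcal Qv=b\cdot(\nabla v-\vartheta v\nabla\phi)$. So by \eqref{Eq:Grad},
\[
\iint(\mathcal Pv)^2+2\,\mathcal Pv\,\mathcal Qv\le C\iint|v\,\mathcal Pv|+\vartheta^2v^2 .
\]

Combine the last two displays, using $C\vartheta|v\mathcal Pv|\le(\mathcal Pv)^2+C'\vartheta^2v^2$ and $\vartheta^2\le\vartheta^3/A$. For a fixed large $A$ we get
\[
\iint\vartheta^3e^{-2\vartheta\kappa}u^2\le C\int_0^\ell\!\!\int_\omega\vartheta^3e^{-2\vartheta\kappa}u^2 .
\]
The weight is at most $C$ everywhere, and at least $e^{-C/\ell}$ for $t\in[\ell/4,3\ell/4]$. The lemma follows because $\|u_\ell\|_1\le\|u_t\|_2$ for $t\le\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Obs}]
Let $\ell$ be small, let $t+2\ell\le\frac12$, and take $N=\lceil3(C_1+1)/(c_0\ell)\rceil$. Since $1/N\le\ell$, Lemma \ref{L:Local} bounds $u$ on $[t+\ell,t+2\ell]\times\omega$ in terms of $\|u_t\|_1$ and $\|O^*u\|$. Lemma \ref{L:FI} then gives
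\[
\|u_{t+2\ell}\|_1\le e^{-1/\ell}\|u_t\|_1+\exp(\ell^{-8/5})\,\|O^*u\| .
\]
Put $t_j=2\sum_{i\ge j}i^{-3/2}$, and fix $j_1$ large, with $t_{j_1}\le\frac14$. Apply the inequality with $t=t_{j+1}$ and $\ell=j^{-3/2}$ for $j=j_1,j_1+1,\dots$. Since $\|u_t\|_1\le\|u\|_1$, the remainder tends to zero, and
\[
\|u_{1/4}\|_1\le\|O^*u\|\sum_{j\ge j_1}\exp\Big(j^{12/5}-\sum_{j_1\le i<j}i^{3/2}\Big).
\]
The series converges because $12/5<5/2$. As $p_{1/4}$ is bounded, \eqref{Eq:Obs} follows for smooth real $u$. It extends to all of $L^2$ by density and by separating real and imaginary parts.

By \eqref{Eq:Obs}, the map $O^*u\mapsto P_{1/2}^*u$ is well defined and bounded. Extend it by continuity, and by zero on $(\Ran O^*)^\perp$, and call its adjoint $K_0$. Then $P_{1/2}=OK_0$. So $K=K_0P_{1/2}$ is compact and $P_1=OK$. The pair $(L^*,h)$ has the same algebra $\mathcal G$. Hence also $P_1^*=\check O\check K$ with $\check K$ compact, and we take $J=\check K^*$.

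For pairs near $(L,h)$, define $\Phi$ by the same expression in $h$ and $\Gamma$, and normalize it again. Then \eqref{Eq:Gauss}, \eqref{Eq:Smooth} and \eqref{Eq:BiLip} hold with common constants, and $\omega$ contains a fixed ball. So all constants in this appendix are locally uniform.
\end{proof}

\section{Proof of Proposition \ref{P:Generic}}\label{A:Generic}

A fixed expression in $h$ and $\Gamma$ depends continuously on $(L,h)$. A map that is $C^1$-close to $\Phi$ is an embedding on a fixed neighborhood of $z_0$. By compactness, it does not take its value at $z_0$ outside that neighborhood. This proves openness.

For density it is enough to treat $n=1$. Put $\Phi_0=h$ and $\Phi_{j+1}=\Gamma(h,\Phi_j)$. After a small perturbation of $h$, there is $z_0$ with $v=\nabla h(z_0)\ne0$. Use coordinates centered at $z_0$. By induction, $\Phi_j$ depends only on the derivatives of $h$ of order at most $j$. Moreover, adding to $h$ near $z_0$ a homogeneous polynomial $p$ of degree $j\ge2$ changes
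\[
\Phi_j(z_0)\ \text{ by }\ 2D^jp(v,\dots,v),\qquad d\Phi_{j-1}(z_0)\ \text{ by }\ 2D^jp(v,\dots,v,\cdot).
\]
The second quantity can be any covector. So successive small perturbations of degrees $2,\dots,d+1$ make $d\Phi_1(z_0),\dots,d\Phi_d(z_0)$ independent. There is then an open ball $\mathcal B$ about $z_0$ on which $(\Phi_1,\dots,\Phi_d)$ is an embedding, and remains one under small perturbations of $h$.

Now add $\sum_{j=d+2}^{2d+2}s_jp_j$ to $h$, multiplied by a cutoff that is compactly supported in $\mathcal B$ and equals one near $z_0$. Here $p_j$ is homogeneous of degree $j$ and $p_j(v)\ne0$. Let $\Xi=(\Phi_{d+2},\dots,\Phi_{2d+2})$. The map $s\mapsto\Xi(z_0)\in\R^{d+1}$ has an invertible triangular Jacobian, so it is open near $s=0$. The set $\Xi(\cZ\setminus\mathcal B)$ does not depend on $s$, and it has measure zero because $\dim\cZ=d$. Hence there are arbitrarily small $s$ with $\Xi(z_0)\notin\Xi(\cZ\setminus\mathcal B)$. For these, $\Phi=(\Phi_1,\dots,\Phi_{2d+2})$ satisfies Condition \ref{C:Sensor}. \qed

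\begin{thebibliography}{}

\bibitem[Aronson, 1968]{Aronson}
Aronson, D.~G. (1968). Non-negative solutions of linear parabolic equations. {\em Ann. Scuola Norm. Sup. Pisa}, 22:607--694.

\bibitem[Christensen, 2017]{Christensen}
Christensen, T.~M. (2017). Nonparametric stochastic discount factor decomposition. {\em Econometrica}, 85:1501--1536.

\bibitem[De Castro et~al., 2016]{DGL}
De Castro, Y., Gassiat, \'E., and Lacour, C. (2016). Minimax adaptive estimation of nonparametric hidden Markov models. {\em J. Mach. Learn. Res.}, 17. arXiv:1501.04787.

\bibitem[Dehling, 1983]{Dehling}
Dehling, H. (1983). Limit theorems for sums of weakly dependent Banach space valued random variables. {\em Z. Wahrsch. Verw. Gebiete}, 63:393--432.

\bibitem[Duca and Nersesyan, 2025]{DN}
Duca, A. and Nersesyan, V. (2025). Bilinear control and growth of Sobolev norms for the nonlinear Schr\"odinger equation. {\em J. Eur. Math. Soc.}, 27.

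\bibitem[Fan, 1991]{Fan}
Fan, J. (1991). On the optimal rates of convergence for nonparametric deconvolution problems. {\em Ann. Statist.}, 19:1257--1272.

\bibitem[Friedman, 1964]{Friedman}
Friedman, A. (1964). {\em Partial Differential Equations of Parabolic Type}. Prentice-Hall.

\bibitem[Fursikov and Imanuvilov, 1996]{FI}
Fursikov, A.~V. and Imanuvilov, O.~Yu. (1996). {\em Controllability of Evolution Equations}. Lecture Notes Series 34, Seoul National University.

\bibitem[Gassiat et~al., 2020]{GLL}
Gassiat, \'E., Le Corff, S., and Leh\'ericy, L. (2020). Identifiability and consistent estimation of nonparametric translation hidden Markov models with general state space. {\em J. Mach. Learn. Res.}, 21.

\bibitem[Gassiat and Rousseau, 2016]{GR}
Gassiat, \'E. and Rousseau, J. (2016). Nonparametric finite translation hidden Markov models and extensions. {\em Bernoulli}, 22:193--212.

\bibitem[Ho and Kalman, 1966]{HoKalman}
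Ho, B.~L. and Kalman, R.~E. (1966). Effective construction of linear state-variable models from input/output functions. {\em Regelungstechnik}, 14:545--548.

\bibitem[Hsu et~al., 2012]{HKZ}
Hsu, D., Kakade, S.~M., and Zhang, T. (2012). A spectral algorithm for learning hidden Markov models. {\em J. Comput. System Sci.}, 78:1460--1480.

\bibitem[Imkeller et~al., 2013]{INPY}
Imkeller, P., Namachchivaya, N.~S., Perkowski, N., and Yeong, H.~C. (2013). Dimensional reduction in nonlinear filtering: a homogenization approach. {\em Ann. Appl. Probab.}, 23:2290--2326.

\bibitem[Jaeger, 2000]{Jaeger}
Jaeger, H. (2000). Observable operator models for discrete stochastic time series. {\em Neural Comput.}, 12:1371--1398.

\bibitem[Kim and Mehta, 2022]{KimMehta}
Kim, J.~W. and Mehta, P.~G. (2022). Duality for nonlinear filtering I: Observability. arXiv:2208.06586.

\bibitem[Kostic et~al., 2023]{KLNP}
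Kostic, V.~R., Lounici, K., Novelli, P., and Pontil, M. (2023). Sharp spectral rates for Koopman operator learning. {\em Adv. Neural Inf. Process. Syst.}, 36. arXiv:2302.02004.

\bibitem[Lebeau and Robbiano, 1995]{LR}
Lebeau, G. and Robbiano, L. (1995). Contr\^ole exact de l'\'equation de la chaleur. {\em Comm. Partial Differential Equations}, 20:335--356.

\bibitem[Majda et~al., 2008]{Majda}
Majda, A.~J., Franzke, C., and Khouider, B. (2008). An applied mathematics perspective on stochastic modelling for climate. {\em Philos. Trans. R. Soc. A}, 366.

\bibitem[Miller, 2010]{Miller}
Miller, L. (2010). A direct Lebeau--Robbiano strategy for the observability of heat-like semigroups. {\em Discrete Contin. Dyn. Syst. Ser. B}, 14:1465--1485.

\bibitem[N\"uske et~al., 2017]{Nuske}
N\"uske, F., Wu, H., Prinz, J.-H., Wehmeyer, C., Clementi, C., and No\'e, F. (2017). Markov state models from short non-equilibrium simulations: analysis and correction of estimation bias. arXiv:1701.01665.

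\bibitem[Papanicolaou and Spiliopoulos, 2014]{PS14}
Papanicolaou, A. and Spiliopoulos, K. (2014). Filtering the maximum likelihood for multiscale problems. {\em Multiscale Model. Simul.}, 12:1193--1229.

\bibitem[Papanicolaou and Spiliopoulos, 2017]{PS17}
Papanicolaou, A. and Spiliopoulos, K. (2017). Dimension reduction in statistical estimation of partially observed multiscale processes. {\em SIAM/ASA J. Uncertain. Quantif.}, 5. arXiv:1607.06158.

\bibitem[Severini and Tripathi, 2012]{ST}
Severini, T.~A. and Tripathi, G. (2012). Efficiency bounds for estimating linear functionals of nonparametric regression models with endogenous regressors. {\em J. Econometrics}, 170:491--498.

\bibitem[Song et~al., 2010]{Song}
Song, L., Boots, B., Siddiqi, S.~M., Gordon, G., and Smola, A. (2010). Hilbert space embeddings of hidden Markov models. In {\em Proc. 27th International Conference on Machine Learning}.

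\bibitem[van Handel, 2009]{vanHandel}
van Handel, R. (2009). Observability and nonlinear filtering. {\em Probab. Theory Related Fields}, 145:35--74.

\bibitem[Wu et~al., 2015]{WPN}
Wu, H., Prinz, J.-H., and No\'e, F. (2015). Projected metastable Markov processes and their estimation with observable operator models. {\em J. Chem. Phys.}, 143:144101.

\end{thebibliography}

\end{document}
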